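\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\La}{\Lambda}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cFK}{\mathcal{FK}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Kdim}{\operatorname{Kdim}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{cor}[lema]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[lema]{Example}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}
\newtheoremstyle{mystyle}{2mm}{0mm}{}{}{\bfseries}{}{ }{\thmnumber{#2}.\thmnote{ #3}}
\theoremstyle{mystyle}
\newtheorem{fact}[lema]{}

\begin{document}

\title[Sweedler powers and Krull dimension]{Sweedler powers and the Krull dimension of the cohomology ring of a Hopf algebra}
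\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a finite dimensional Hopf algebra in characteristic zero whose cohomology is finitely generated, of Krull dimension $c$. We relate $c$ to the Sweedler powers $h^{[n]}=h_{1}\cdots h_{n}$. If the even and the odd parts of the cohomology ring have different multiplicities, then a fixed linear form takes the value $n^c$ on the $n$th Sweedler power of the integral, for all $n\geq 2$. If $H$ is graded and $H_0$ is semisimple, then the Sweedler power maps form a quasi-polynomial of degree at most $c$. Under both hypotheses, $c$ is exactly the degree of this quasi-polynomial. This degree is invariant under duals, Drinfeld twists and cocycle deformations, so we obtain cases of a bound conjectured by Negron and Plavnik. We apply the results to the $12$-dimensional Fomin-Kirillov algebra and to small quantum groups.
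\end{abstract}

\keywords{Hopf algebras, Nichols algebras, Yoneda ring, Sweedler powers}
\subjclass[2020]{16T05 (primary), and 16E40, 18G15 (secondary)}
\maketitle

\section{Introduction}

Etingof and Ostrik conjectured in \cite{EO} that the cohomology ring $E(H)=\Ext^*_H(\ku,\ku)$ of a finite dimensional Hopf algebra $H$ is finitely generated. This is known for cocommutative Hopf algebras \cite{FS}, for small quantum groups \cite{GK} and for large classes of pointed Hopf algebras over abelian groups \cite{MPSW,AAPW}. Once finite generation is available, $H$ has a support variety. The first invariant of this variety is its dimension $\Kdim H$, the Krull dimension of $E(H)$.

For the group algebra of a finite group, Quillen identified this number with the $p$-rank of the group. For Hopf algebras in characteristic zero it has been found one family at a time. A basic example over a non-abelian group is due to \c Stefan and Vay \cite{SV}. They determined the cohomology rings of the bosonization $\cFK_3\#\ku\mathbb{S}_3$ of the $12$-dimensional Fomin-Kirillov algebra and of its dual. The two rings are not isomorphic, yet both have Krull dimension $2$.

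This coincidence is expected to be general. Negron and Plavnik \cite[Conjecture 1.1]{NP} predict that, in characteristic zero, the Krull dimension is a categorical Morita invariant. In particular it should be preserved by duals and by cocycle deformations. For Krull dimension zero, invariance under duals is the theorem of Larson and Radford \cite{LR}. The bounds proved in \cite{NP} go through the Drinfeld center, and for braided categories with semisimple M\"uger center they lose a factor $2$.

In this paper we identify a number that is invariant under these operations, is computed directly from the structure maps of $H$, and governs $\Kdim H$. The Sweedler power maps $h\mapsto h^{[n]}$ satisfy a linear recurrence relation. Let $\kappa(H)$ be the largest degree of a polynomial occurring in the resulting exponential polynomial in $n$. Define $\delta(H)\leq\kappa(H)$ in the same way for the single sequence $\La^{[n]}$, where $\La$ is a nonzero left integral. For $H$ with finitely generated cohomology, our main result, Theorem \ref{te:main}, consists of two inequalities:
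\begin{align*}
\Kdim H&\leq\delta(H)&&\text{if the Euler multiplicity $e(H)$ is not zero,}\\
\kappa(H)&\leq\Kdim H&&\text{if $H$ is graded and $H_0$ is semisimple.}
\end{align*}
The number $e(H)$ is defined in \S\ref{fa:coh}; it is nonzero whenever $E(H)$ vanishes in odd degrees. The second hypothesis holds for the bosonization of any finite dimensional Nichols algebra over any finite group. Under both hypotheses,
\[
\Kdim H=\delta(H)=\kappa(H).
\]
The proofs use no classification results and no PBW bases.

The first inequality is proved in the third section. We take the Koszul complex $K$ of a system of parameters of $E(H)$, as in \cite{BC}, and compute in two ways the Lefschetz number of the cyclic rotation on the invariants of $K^{\ot n}$. The model for this argument is the action of Adams operations on Koszul complexes over commutative rings, see \cite{GS} and, for the cyclic version, \cite{BMTW}. Rotation traces for non-semisimple Hopf algebras and their recurrence relations were studied in \cite{KMN,Sh} as Frobenius-Schur indicators. The invariant $\kappa$ is close in spirit to the quasi-exponent of \cite{EG2}.

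The second inequality is proved in the fourth section. We use the grading to deform the anti-Yetter-Drinfeld modules of \cite{HKRS} over $\ku[[s]]$; modules twisted by automorphisms in this way appear in \cite{PS}. The operator which encodes the Sweedler powers becomes diagonalizable over $\ku((s))$. A local cohomology spectral sequence, of the kind introduced in \cite{Gr}, shows that the spectral projections have poles of order at most $\Kdim H$. The last section contains the applications.

These results fall short of both conjectures mentioned above. Finite generation is a hypothesis throughout. We do not prove that $e(H)$ is always nonzero, nor that the second inequality holds without a grading. Together, these two statements would give the invariance of the Krull dimension under duals and twists for all Hopf algebras with finitely generated cohomology.

\section{Preliminaries}

\begin{fact}[Notation.]
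The field $\ku$ is algebraically closed of characteristic zero, and $H$ is a finite dimensional Hopf algebra with counit $\varepsilon$ and antipode $S$. We write $\Delta(h)=h_1\ot h_2$. By an $H$-module we mean a finite dimensional left module, and $V^H$ denotes the invariants of $V$. We use freely that projective and injective $H$-modules coincide, and that they are stable under tensoring with arbitrary modules.

We fix a nonzero left integral $\La\in H$. Let $\lambda\in H^*$ be the right integral with $\lambda(\La)=1$, so that $\lambda(h_1)h_2=\lambda(h)1$. The map $H^*\to H$, $f\mapsto\La_1f(\La_2)$, is bijective.
\end{fact}

\begin{fact}[Krull dimension and Euler multiplicity.]\label{fa:coh}
The ring $E(H)=\oplus_nE_n(H)$ is graded commutative. We say that $H$ has \emph{finitely generated cohomology} if $E(H)$ is a finitely generated algebra and every $\Ext^*_H(V,W)$ is a finitely generated $E(H)$-module. In this case let $c=\Kdim H$ be the Krull dimension of the even part of $E(H)$. The Hilbert series $p_H(t)=\sum_n\dim E_n(H)\,t^n$ has a pole of order $c$ at $t=1$ and a pole of order at most $c$ at $t=-1$. The \emph{Euler multiplicity} of $H$ is
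\[
e(H)=\lim_{t\to1}\,(1-t)^c\,p_H(-t).
\]
It is the difference between the multiplicities of the even and the odd parts of $E(H)$. It is positive if the odd part is zero or has a smaller rate of growth than the even part.
\end{fact}

\begin{fact}[Sweedler powers.]
Let $P_n(h)=h^{[n]}=h_1\cdots h_n$, with $P_0(h)=\varepsilon(h)1$. Thus $P_n$ is the $n$th power of $\id_H$ in the convolution algebra $\End_\ku(H)$. Let $\mu_H\in\ku[x]$ be the minimal polynomial of $\id_H$ in this algebra. We define $\kappa(H)$ so that $\kappa(H)+1$ is the largest multiplicity of a root of $\mu_H$.

The minimal polynomial of the linear recurrence satisfied by $(\La^{[n]})_{n\geq0}$ divides $\mu_H$. We denote the largest multiplicity of its roots by $\delta(H)+1$. Hence $\delta(H)\leq\kappa(H)$. When the roots of $\mu_H$ are roots of unity, $P_n$ and $\La^{[n]}$ are quasi-polynomials in $n$ of degrees $\kappa(H)$ and $\delta(H)$.

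Let $\sim$ be the smallest equivalence relation on finite dimensional Hopf algebras such that $H\sim H^*$, and such that $H\sim H'$ whenever their module categories are tensor equivalent. Drinfeld twists and cocycle deformations of $H$ are equivalent to $H$.
\end{fact}

The next lemma is an analogue of the invariance of the exponent, cf. \cite{EG1}.

\begin{lema}\label{le:inv}
If $H\sim H'$, then $\mu_H=\mu_{H'}$. In particular $\kappa(H)=\kappa(H')$.
\end{lema}

\begin{proof}
The Sweedler power maps of $H^*$ are the transposes of those of $H$. It remains to describe $\mu_H$ in terms of the tensor category of $H$-modules.

Let $V^\vee$ be the dual of $V$ with coevaluation $\ku\to V^\vee\ot V$. For a module $X$, consider the coend $Z(X)=\int^VV^\vee\ot X\ot V$. Colimits of modules are computed in vector spaces, so $Z(X)=X\ot H^*=\Hom_\ku(H,X)$ as a vector space. The structure map sends $f\ot x\ot v$ to $h\mapsto f(hv)x$. Taking $V=X^{\ot n}$ we obtain a morphism
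\[
t_n^X:X\longrightarrow V^\vee\ot V\ot X=V^\vee\ot X\ot V\longrightarrow Z(X).
\]
Tensor equivalences preserve these morphisms. If $\{x_i\}$ and $\{x^i\}$ are dual bases of $X$ and $X^*$, then
\[
t_n^X(x)(h)=\sum x_{i_1}\,x^{i_1}(h_1x_{i_2})\cdots x^{i_{n-1}}(h_{n-1}x_{i_n})\,x^{i_n}(h_nx)=h^{[n]}x.
\]
Therefore $\sum a_nP_n=0$ if and only if $\sum a_nt_n^X=0$ for all $X$.
\end{proof}

\begin{exa}
Let $H$ be Sweedler's Hopf algebra. It is generated by a group-like $g$ and an element $y$, with $g^2=1$, $y^2=0$, $gy=-yg$ and $\Delta(y)=y\ot1+g\ot y$. For $\La=(1+g)y$ one finds $\La^{[n]}=n\,gy$ if $n$ is even and $\La^{[n]}=y+n\,gy$ if $n$ is odd. Thus $\delta(H)=1$, while $E(H)$ is a polynomial ring in one variable of degree $2$.
\end{exa}

\section{The Sweedler powers of the integral}

In this section we show that the Euler multiplicity is visible in the sequence $\La^{[n]}$. A linear endomorphism $\gamma$ of an $H$-module $V$ will be called \emph{twisted} if $\gamma(hv)=S^{-2}(h)\gamma(v)$. Tensor products of twisted endomorphisms are twisted.

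An element $x\in V\ot W$ is invariant if and only if $(h\ot1)x=(1\ot S^{-1}(h))x$ for all $h\in H$. Let $\tau(v\ot w)=w\ot\gamma(v)$. For an invariant $x$ we have
\[
(h\ot1)\tau(x)=\tau\big((1\ot h)x\big)=\tau\big((S(h)\ot1)x\big)=(1\ot S^{-1}(h))\tau(x),
\]
so $\tau(x)$ is invariant too. Hence, for $n\geq2$, there is a \emph{rotation}
\[
\rho_n:(V^{\ot n})^H\to(V^{\ot n})^H,\qquad v^1\ot\cdots\ot v^n\mapsto v^2\ot\cdots\ot v^n\ot\gamma(v^1).
\]
If $V$ is a complex and $\gamma$ is a twisted chain map, the same formula with the Koszul sign defines a chain map.

\begin{lema}\label{le:trace}
Let $\gamma$ be a twisted endomorphism of a projective module $V$. There is $f\in H^*$ such that $\tr\rho_n=f(\La^{[n]})$ for all $n\geq2$.
\end{lema}

\begin{proof}
Suppose that $V=\oplus_iV_i$. Then $(V^{\ot n})^H$ is a direct sum indexed by words $(i_1,\dots,i_n)$. The rotation maps the summand of such a word into the sum of those of the words $(i_2,\dots,i_n,j)$. Only the constant words contribute to the trace, each through the corresponding diagonal entry of $\gamma$. We may therefore add to $V$ a complement in a free module, extend $\gamma$ by zero, and reduce to the case $V=H$. Then $\gamma(h)=S^{-2}(h)a$, where $a=\gamma(1)$.

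For any module $W$, the map $w\mapsto\La_1\ot\La_2w$ is an isomorphism $W\to(H\ot W)^H$ with inverse $\lambda\ot\id$. For $W=H^{\ot(n-1)}$ it transforms $\rho_n$ into
\[
w^2\ot\cdots\ot w^n\longmapsto\lambda(\La_2w^2)\,\La_3w^3\ot\cdots\ot\La_nw^n\ot S^{-2}(\La_1)a.
\]
Contracting the tensor factors one at a time, we get
\[
\tr\rho_n=\lambda\big(\La_2\La_3\cdots\La_n\,S^{-2}(\La_1)\,a\big).
\]
The element $\La_2\ot S^{-2}(\La_1)$ is invariant, being a rotation of $\La_1\ot\La_2$. So it equals $\La_1\ot\La_2g$ for some $g\in H$. Applying $P_{n-1}\ot\id$ and then the multiplication, we obtain $\La_2\cdots\La_nS^{-2}(\La_1)=\La^{[n]}g$. Thus we can take $f(h)=\lambda(hga)$.
\end{proof}

Let $\ku\to J$ be an injective resolution, and write $1\in J^0$ for the image of $1$. Twisting the action on $J$ by $S^{-2}$ gives another injective resolution of $\ku$. Hence $J$ has a twisted chain endomorphism $\gamma$ with $\gamma(1)=1$. The complex $J^{\ot n}$ is again an injective resolution of $\ku$, so the cohomology of $(J^{\ot n})^H$ is $E(H)$.

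\begin{lema}\label{le:J}
The maps $\rho_n$ and $\gamma$ induce the identity of $E(H)$.
\end{lema}

\begin{proof}
Let $\iota_a:J\to J^{\ot n}$ place its argument in position $a$ and the element $1$ in all other positions. These maps lift $\id_\ku$, so they are mutually homotopic homotopy equivalences. On $J^H$ we have $\rho_n\iota_2=\iota_1$ and $\rho_n\iota_1=\iota_n\gamma$. The first relation proves the claim for $\rho_n$, and then the second proves it for $\gamma$.
\end{proof}

\begin{theorem}\label{te:integral}
Assume that $H$ has finitely generated cohomology and let $c=\Kdim H$. There is $f\in H^*$ such that
\[
f(\La^{[n]})=e(H)\,n^c\qquad\text{for all }n\geq2.
\]
\end{theorem}

\begin{proof}
If $c=0$, then $\ku$ has finite projective dimension, so $H$ is semisimple and a multiple of $\varepsilon$ will do. Let $c>0$. Choose homogeneous classes $\zeta_1,\dots,\zeta_c$, of even degrees $d_i>0$, such that $E(H)$ is a finite module over $\ku[\zeta_1,\dots,\zeta_c]$.

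We first construct a complex with a twisted endomorphism. Represent $\zeta_i$ by a chain map $z_i:J[-d_i]\to J$ and let $K_i$ be its cone. The twisted chain map $\gamma z_i-z_i\gamma$ is determined, up to twisted homotopy, by the class of its value on $1$. This class is $\gamma(\zeta_i)-\zeta_i$, which vanishes by Lemma \ref{le:J}. A choice of homotopy extends $\gamma$ to a twisted chain endomorphism of $K_i$, given by a triangular matrix whose two diagonal entries are $\gamma$. We endow
\[
K=K_1\ot\cdots\ot K_c
\]
with the tensor product of these endomorphisms, still denoted by $\gamma$. We shall compute the Lefschetz number $L_n$ of $\rho_n$ on $(K^{\ot n})^H$ in two ways.

The two-step filtrations $J\subseteq K_i$ induce a finite filtration of $K^{\ot n}$, split in each degree. The induced filtration of $(K^{\ot n})^H$ is preserved by $\rho_n$. The first page of its spectral sequence is the Koszul complex
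\[
E(H)\ot\textstyle\bigwedge(w_{i,a}\mid1\leq i\leq c,\ 1\leq a\leq n),\qquad d(w_{i,a})=\zeta_i.
\]
By the choice of the $\zeta_i$, the second page is finite dimensional. Hence $L_n$ is defined and can be computed on that page. By Lemma \ref{le:J}, applied to the resolution $J^{\ot c}$, the rotation acts on the first page trivially on $E(H)$ and by permuting cyclically the second indices of the $w_{i,a}$.

Give $E_j(H)$ the weight $j$ and $w_{i,a}$ the weight $d_i$. Both $d$ and $\rho_n$ preserve weights, and each $w_{i,a}$ has odd cohomological degree. The permutation matrix $\sigma$ of an $n$-cycle satisfies $\det(1-u\sigma)=1-u^n$. So the generating function, by weight, of the alternating traces of $\rho_n$ on the first page is
\[
p_H(-t)\prod_{i=1}^c\big(1-t^{nd_i}\big).
\]
The second page has the same generating function. Thus this series is a polynomial, and its value at $t=1$ is
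\begin{equation}\label{eq:L1}
L_n=d_1\cdots d_c\;e(H)\,n^c.
\end{equation}

For the second computation, let $V$ be a simple module. The analogous spectral sequence for $\Hom_H(V,K)$ starts with the Koszul complex of the finitely generated module $\Ext^*_H(V,\ku)$. Hence $\Hom_H(V,K)$ has finite dimensional cohomology. As $K$ is a bounded below complex of injectives, it is the direct sum of a contractible complex and a minimal complex $Q$. The differential of $\Hom_H(V,Q)$ vanishes for every simple $V$, so $Q$ is bounded.

Let $\jmath:Q\to K$ and $\pi:K\to Q$ be the inclusion and the projection. Then $\pi^{\ot n}\rho_n\jmath^{\ot n}$ is the rotation associated to $\pi\gamma\jmath$, and $L_n$ is its alternating trace on the finite dimensional complex $(Q^{\ot n})^H$. Only the summands $((Q^i)^{\ot n})^H$ contribute. Such a summand has degree $ni$ and carries the Koszul sign $(-1)^{(n-1)i}$. Therefore
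\begin{equation}\label{eq:L2}
L_n=\sum_i(-1)^i\tr\big(\rho_n\mid((Q^i)^{\ot n})^H\big),
\end{equation}
where each $Q^i$ is now regarded as a module. By Lemma \ref{le:trace}, the right-hand side is the value at $\La^{[n]}$ of a linear form that does not depend on $n$. We conclude by comparing \eqref{eq:L1} and \eqref{eq:L2}.
\end{proof}

\section{The Sweedler powers of a graded Hopf algebra}

In this section $H=\oplus_{j\geq0}H_j$ is a graded Hopf algebra with $H_0$ semisimple. We assume that $H$ has finitely generated cohomology and we set $c=\Kdim H$. Our goal is to bound $\kappa(H)$ by $c$.

It is convenient to work with the maps $P_n'(h)=h_n\cdots h_1$, which are the Sweedler powers of $H^{\mathrm{cop}}$. A semisimple Hopf algebra in characteristic zero has finite exponent \cite{EG1}. So we may fix $N>0$ such that $P_N'(h)=\varepsilon(h)1$ for all $h\in H_0$. We write $|m|$ for the degree of a homogeneous element $m$, and $X\langle w\rangle$ for the graded module obtained from $X$ by raising all degrees by $w$.

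Let $\cO=\ku[[s]]$ and $q=1+s$. Let $\varphi$ be the Hopf automorphism of $\cO\ot H$ that multiplies $H_j$ by $q^j$. We define an abelian category $\cA$. Its objects are the $\mathbb{Z}$-graded finitely generated $\cO$-modules $M$ with a left $H$-action and a right $H$-coaction $m\mapsto m_0\ot m_1$, both graded and $\cO$-linear, such that
\begin{equation}\label{eq:ayd}
(hm)_0\ot(hm)_1=h_2m_0\ot\varphi(h_3)\,m_1S(h_1).
\end{equation}
The morphisms are the maps of degree zero that preserve all these structures. For a graded $H$-module $X$, let $I(X)=\cO\ot X\ot H$, with the total grading and with
\[
h(x\ot a)=h_2x\ot\varphi(h_3)\,a\,S(h_1),\qquad (x\ot a)_0\ot(x\ot a)_1=(x\ot a_1)\ot a_2.
\]
Relation \eqref{eq:ayd} follows by applying $\Delta$ to $\varphi(h_3)aS(h_1)$. Thus $I$ is an exact functor to $\cA$.

\begin{lema}\label{le:proj}
If $Q$ is a graded projective $H$-module, then $I(Q)$ is projective in $\cA$. Moreover, $\cA$ has enough projectives.
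\end{lema}

\begin{proof}
Every object of $\cA$ is an $H^*$-module through $fm=m_0f(m_1)$. The element $v=1\ot\La\in I(H)$ is homogeneous, and $f\mapsto fv$ is a bijection from $H^*$ to $1\ot H$. The endomorphism $h\ot a\mapsto h_2\ot\varphi(h_3)aS(h_1)$ of $\cO\ot H\ot H$ has the inverse $h\ot a\mapsto h_2\ot\varphi(S(h_3))ah_1$. Consequently $h\ot f\mapsto h(fv)$ is an isomorphism $\cO\ot H\ot H^*\to I(H)$.

Relation \eqref{eq:ayd} rewrites $f(hm)$ as a sum of terms $h'(f'm)$, by a formula that does not depend on $M$ or $m$. Hence, for every $m\in M$ of degree $|v|$, the map $h(fv)\mapsto h(fm)$ is a morphism. It follows that $\Hom_\cA(I(H\langle w\rangle),M)\cong M_{|v|+w}$ for all $w$. This proves both statements.
\end{proof}

\begin{lema}\label{le:theta}
The formula $\theta(m)=q^{-|m|}m_1m_0$ defines a natural endomorphism of the identity functor of $\cA$. Let $T=\theta^N$.
\begin{enumerate}
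\item[(a)] If $X$ is concentrated in degree $j$, then $T$ acts on $I(X)$ by the scalar $\tau_j=q^{-jN}$.
\item[(b)] On $I(X)/sI(X)=X\ot H$ we have $\theta^n(x\ot a)=P_n'(a_1)x\ot a_2$.
\end{enumerate}
\end{lema}

\begin{proof}
Put $\varsigma(m)=m_1m_0$. This map is natural and preserves degrees. By \eqref{eq:ayd},
\begin{gather*}
\varsigma(hm)=\varphi(h_3)m_1S(h_1)h_2m_0=\varphi(h)\varsigma(m),\\
\varsigma(m)_0\ot\varsigma(m)_1=m_3m_0\ot\varphi(m_4)m_1S(m_2)=\varsigma(m_0)\ot\varphi(m_1).
\end{gather*}
The factor $q^{-|m|}$ cancels $\varphi$ in both relations, so $\theta$ is a morphism in $\cA$. On $I(X)$ we have
\[
\varsigma(x\ot a)=a_3x\ot\varphi(a_4)a_1S(a_2)=a_1x\ot\varphi(a_2).
\]
Hence $\theta(x\ot a)=q^{-|a_1x|}a_1x\ot a_2$, and (b) follows by iteration. If $X$ is concentrated in degree $j$, then $\theta^n(x\ot a)=q^{-jn}P'_n(a_1)x\ot a_2$. In this case $H$ acts on $X$ through the Hopf algebra projection $H\to H_0$, so (a) follows from the choice of $N$.
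\end{proof}

Since $\ku$ has characteristic zero, $\tau_i-\tau_j$ is the product of $s$ and a unit whenever $i\neq j$. This is what allows us to bring in the Krull dimension.

\begin{lema}\label{le:factor}
Let $X$ be an $H$-module concentrated in one degree, and let $\alpha:X\to Q$ be an embedding into a graded projective module. There is a morphism $\beta:I(Q)\to I(X)$ such that $\beta\circ I(\alpha)=s^c\id$.
\end{lema}

\begin{proof}
If $c=0$, then $H$ is semisimple and $\alpha$ splits. Let $c>0$ and set
\[
G=\bigoplus_{n,w}\Ext^n_\cA\big(I(X\langle w\rangle),I(X)\big).
\]
We call $w$ the weight. As $T$ is natural, its actions on $G$ through the two arguments coincide. By Lemma \ref{le:theta}(a), all components of $G$ of nonzero weight are killed by $s$.

The even part $E$ of $E(H)$ is bigraded. It acts on $G$ by composition with the morphisms $I(\zeta\ot X)$. Let $\zeta_1,\dots,\zeta_r$ be bihomogeneous generators of its augmentation ideal $\mathfrak{m}$. Since $H_0$ is semisimple, the $n$th term of the minimal graded projective resolution $F\to\ku$ is generated in degrees at least $n$. So the weights of the $\zeta_i$ are nonzero and all have the same sign. Consequently $s$ kills the localization $G[\zeta^{-1}]$ for every nonempty product $\zeta$ of the $\zeta_i$.

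Represent $\zeta_i$ by a chain map $z_i$ from a shift of $F$ to $F$, and let $C_i(m)$ be the cone of $z_i^m$. There are chain maps $C_i(m+1)\to C_i(m)$, equal to the identity on $F$ and to $z_i$ on the other summand. Set
\[
K(m)=C_1(m)\ot\cdots\ot C_r(m)\ot X.
\]
These complexes form an inverse system of finitely filtered, bounded above complexes of projectives. The lowest term of the filtration is the resolution $F^{\ot r}\ot X$ of $X$, which gives a morphism $\eta_m:X\to K(m)$ in the derived category. As in the proof of Theorem \ref{te:integral}, finite generation implies that $K(m)$ is homotopy equivalent to a bounded complex of projectives.

Apply $\bigoplus_w\Hom_\cA(I(-\langle w\rangle),I(X))$ to this system and take the direct limit over $m$. By Lemma \ref{le:proj}, the resulting filtered complex has a spectral sequence whose first page is the \v Cech complex
\[
G\longrightarrow\bigoplus_iG[\zeta_i^{-1}]\longrightarrow\bigoplus_{i<i'}G[(\zeta_i\zeta_{i'})^{-1}]\longrightarrow\cdots.
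\]
The column $p$ of the second page is the local cohomology $H^p_{\mathfrak{m}}(G)$. It is zero for $p>c=\dim E$, by Grothendieck's vanishing theorem. Hence, among the differentials that leave the column $0$, only $d_1,\dots,d_c$ can be nonzero. Their targets lie in columns $p\geq1$, which are killed by $s$. It follows that $s^c\id\in G$ is a permanent cycle. Thus, for some $m$, there is a morphism $u:I(K(m))\to I(X)$ in the derived category of $\cA$ such that
\[
u\circ I(\eta_m)=s^c\id.
\]

Extend $\alpha$ to a graded injective resolution $X\to Q^0\to Q^1\to\cdots$, with $Q^0=Q$. Let $Z^n\subseteq Q^n$ be the module of cocycles, and let $\epsilon_n\in\Ext^n_H(Z^n,X)$ be the class of the truncated resolution. The complex $K(m)$ is isomorphic in the derived category to a bounded complex of injectives, so $\eta_m\epsilon_n=0$ for large $n$. For such $n$ we get $s^cI(\epsilon_n)=0$. The objects $I(Q^i)$ are projective, so dimension shifting gives $s^cI(\epsilon_1)=0$ in $\Ext^1_\cA(I(Z^1),I(X))$. This means precisely that $s^c\id$ extends along $I(\alpha)$.
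\end{proof}

\begin{theorem}\label{te:graded}
Let $H=\oplus_{j\geq0}H_j$ be a graded Hopf algebra with finitely generated cohomology, such that $H_0$ is semisimple. Let $c=\Kdim H$. Then $\mu_H$ divides $(x^N-1)^{c+1}$ for some $N>0$.
\end{theorem}

\begin{proof}
The Hopf algebra $H^{\mathrm{cop}}$ satisfies the same hypotheses and has the same Krull dimension. So it suffices to prove the statement for $\mu_{H^{\mathrm{cop}}}$, that is, for the maps $P_n'$.

Filter $L=I(H)$ by the subobjects $L_j=I(H_{\geq j})$. Then $L_j/L_{j+1}=I(X_j)$, where $X_j=H_{\geq j}/H_{>j}$. By Lemma \ref{le:theta}(a), $T$ acts on these quotients by the pairwise distinct scalars $\tau_j$. Hence $L[s^{-1}]=\oplus_jU_j$, where $U_j$ is the eigenspace of $T$ for $\tau_j$, and $L_j[s^{-1}]=\oplus_{i\geq j}U_i$. Let $e_j$ be the projection onto $U_j$. We claim that $s^ce_j$ preserves $L$.

Choose $\alpha:X_j\to Q$ and $\beta$ as in Lemma \ref{le:factor}. Since $Q$ is injective, $\alpha$ extends to $H/H_{>j}$, giving a map $\widetilde{\alpha}:H\to Q$. Since $I(Q)$ is projective, $\beta$ lifts to $\widetilde{\beta}:I(Q)\to L_j$. The endomorphism $\psi=\widetilde{\beta}\circ I(\widetilde{\alpha})$ of $L$ vanishes on $L_{j+1}$, has image in $L_j$, and induces $s^c\id$ on $L_j/L_{j+1}$. It commutes with $T$ by naturality, so it preserves every $U_i$. Therefore $\psi$ vanishes on $U_i$ for $i\neq j$ and equals $s^c$ on $U_j$. In other words $\psi=s^ce_j$, which proves the claim.

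Each $\tau_j-1$ is divisible by $s$. Hence
\[
(T-1)^{c+1}=\sum_j(\tau_j-1)^{c+1}e_j
\]
maps $L$ into $sL$. Thus $(\theta^N-1)^{c+1}=0$ on $L/sL=H\ot H$. By Lemma \ref{le:theta}(b), on this space we have $(\id\ot\varepsilon)\theta^n(1\ot a)=P_n'(a)$, and the theorem follows.
\end{proof}

\section{The Krull dimension of the cohomology ring}

We can now put the two preceding sections together.

\begin{theorem}\label{te:main}
Let $H$ be a finite dimensional Hopf algebra with finitely generated cohomology.
\begin{enumerate}
\item[(a)] If $e(H)\neq0$, then $\Kdim H\leq\delta(H)\leq\kappa(H)$.
\item[(b)] If $H$ is $\mathbb{N}$-graded and $H_0$ is semisimple, then $\kappa(H)\leq\Kdim H$.
\end{enumerate}
If both conditions hold, then $P_n$ and $\La^{[n]}$ are quasi-polynomials in $n$ of degree exactly $\Kdim H$.
\end{theorem}

\begin{proof}
Let $c=\Kdim H$ and assume that $e(H)\neq0$. By Theorem \ref{te:integral}, every linear recurrence satisfied by $\La^{[n]}$ is satisfied by $(n^c)_{n\geq2}$. Its characteristic polynomial is therefore divisible by $(x-1)^{c+1}$, which proves (a). The remaining statements follow from (a) and Theorem \ref{te:graded}.
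\end{proof}

Our first application is the inequality predicted in \cite{NP}, with no loss of a constant factor. The Hopf algebra $H'$ below need not be graded or filtered in any way.

\begin{cor}\label{co:NP}
Let $H\sim H'$ be Hopf algebras with finitely generated cohomology. If $H$ is $\mathbb{N}$-graded with $H_0$ semisimple and $e(H')\neq0$, then $\Kdim H'\leq\Kdim H$.
\end{cor}

\begin{proof}
By Theorem \ref{te:main} and Lemma \ref{le:inv} we have $\Kdim H'\leq\kappa(H')=\kappa(H)\leq\Kdim H$.
\end{proof}

The formula for the Krull dimension also passes to liftings.

\begin{cor}\label{co:lift}
Suppose that the coradical of $H$ is a Hopf subalgebra and that $H$ is a cocycle deformation of the graded Hopf algebra $\gr H$ associated to the coradical filtration. If $\gr H$ has finitely generated cohomology and $E(\gr H)$ vanishes in odd degrees, then $H$ has finitely generated cohomology and
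\[
\Kdim H=\delta(H)=\kappa(H).
\]
\end{cor}

\begin{proof}
The spectral sequence $E(\gr H)\Rightarrow E(H)$ degenerates for parity reasons. The spectral sequences with coefficients are finitely generated modules over it. So $H$ has finitely generated cohomology, by the standard argument of \cite[Lemma 1.6]{FS}, and $p_H=p_{\gr H}$. In particular $e(H)>0$. The coradical is semisimple by \cite{LR}. Hence
\[
\Kdim H\leq\delta(H)\leq\kappa(H)=\kappa(\gr H)\leq\Kdim\gr H=\Kdim H.\qedhere
\]
\end{proof}

\begin{exa}
Let $H=\cFK_3\#\ku\mathbb{S}_3$. By \cite{SV}, both $H$ and $H^*$ have finitely generated cohomology, and
\[
E(H)\cong\frac{\ku[X,U,V]}{(U^2V-UV^2)},\qquad E(H^*)\cong\frac{\ku[X,P,Q,R]}{(PQ-PR,\,PQ-QR)},
\]
with all generators of even degree. Both Hopf algebras satisfy the two conditions of Theorem \ref{te:main}. So the equality of the two Krull dimensions reflects the fact that the Sweedler powers of $H^*$ are the transposes of those of $H$. Moreover, for every $H'\sim H$ the Sweedler powers form a quasi-polynomial of degree exactly $2$. The pointed liftings of $H$ are cocycle deformations \cite{GM}, so Corollary \ref{co:lift} applies to them.
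\end{exa}

\begin{exa}
Let $H=u_\xi(\mathfrak{g})$ be the small quantum group of a simple Lie algebra with root system $\Phi$. We assume that the order of the root of unity $\xi$ is odd, greater than the Coxeter number, and prime to $3$ in type $G_2$. By \cite{GK}, $E(H)$ is the coordinate ring of the nilpotent cone, placed in even degrees. Thus $\Kdim H=|\Phi|$ and $e(H)>0$.

On the other hand, $H$ is a cocycle deformation of $\gr H$ \cite{Ma}. By \cite{MPSW}, $\gr H$ has finitely generated cohomology, and $\Kdim\gr H\leq|\Phi|$ because its Nichols algebra degenerates to a quantum complete intersection on $|\Phi|$ generators. Therefore
\[
\delta(H)=\kappa(H)=|\Phi|.
\]
In particular, $\Kdim H'\leq|\Phi|$ for every $H'\sim H$ with finitely generated cohomology and $e(H')\neq0$. The bound obtained from the Drinfeld center is $2|\Phi|$.
\end{exa}

\begin{obs}
These results suggest asking whether $\Kdim H=\kappa(H)$ for every finite dimensional Hopf algebra in characteristic zero with finitely generated cohomology. The assumption on the characteristic is necessary. For the group algebra of $(\mathbb{Z}/p)^r$ in characteristic $p$, the Krull dimension is $r$, while $\mu_H=x^p-1$ for all $r\geq1$.
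\end{obs}

\begin{thebibliography}{BMTW}

\bibitem[AAPW]{AAPW} N. Andruskiewitsch, I. Angiono, J. Pevtsova and S. Witherspoon, \emph{Cohomology rings of finite-dimensional pointed Hopf algebras over abelian groups}, Res. Math. Sci. \textbf{9} (2022).

\bibitem[BC]{BC} D. Benson and J. Carlson, \emph{Projective resolutions and Poincar\'e duality complexes}, Trans. Amer. Math. Soc. \textbf{342} (1994).

\bibitem[BMTW]{BMTW} M. Brown, C. Miller, P. Thompson and M. Walker, \emph{Cyclic Adams operations}, J. Pure Appl. Algebra \textbf{221} (2017).

\bibitem[EG1]{EG1} P. Etingof and S. Gelaki, \emph{On the exponent of finite-dimensional Hopf algebras}, Math. Res. Lett. \textbf{6} (1999).

\bibitem[EG2]{EG2} P. Etingof and S. Gelaki, \emph{On the quasi-exponent of finite-dimensional Hopf algebras}, Math. Res. Lett. \textbf{9} (2002).

\bibitem[EO]{EO} P. Etingof and V. Ostrik, \emph{Finite tensor categories}, Mosc. Math. J. \textbf{4} (2004).

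\bibitem[FS]{FS} E. Friedlander and A. Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. \textbf{127} (1997).

\bibitem[GM]{GM} A. Garc\'ia Iglesias and M. Mombelli, \emph{Representations of the category of modules over pointed Hopf algebras over $\mathbb{S}_3$ and $\mathbb{S}_4$}, Pacific J. Math. \textbf{252} (2011).

\bibitem[GS]{GS} H. Gillet and C. Soul\'e, \emph{Intersection theory using Adams operations}, Invent. Math. \textbf{90} (1987).

\bibitem[GK]{GK} V. Ginzburg and S. Kumar, \emph{Cohomology of quantum groups at roots of unity}, Duke Math. J. \textbf{69} (1993).

\bibitem[Gr]{Gr} J. Greenlees, \emph{Commutative algebra in group cohomology}, J. Pure Appl. Algebra \textbf{98} (1995).

\bibitem[HKRS]{HKRS} P. Hajac, M. Khalkhali, B. Rangipour and Y. Sommerh\"auser, \emph{Stable anti-Yetter-Drinfeld modules}, C. R. Math. Acad. Sci. Paris \textbf{338} (2004).

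\bibitem[KMN]{KMN} Y. Kashina, S. Montgomery and S.-H. Ng, \emph{On the trace of the antipode and higher indicators}, Israel J. Math. \textbf{188} (2012).

\bibitem[LR]{LR} R. Larson and D. Radford, \emph{Finite dimensional cosemisimple Hopf algebras in characteristic $0$ are semisimple}, J. Algebra \textbf{117} (1988).

\bibitem[MPSW]{MPSW} M. Mastnak, J. Pevtsova, P. Schauenburg and S. Witherspoon, \emph{Cohomology of finite-dimensional pointed Hopf algebras}, Proc. Lond. Math. Soc. \textbf{100} (2010).

\bibitem[Ma]{Ma} A. Masuoka, \emph{Abelian and non-abelian second cohomologies of quantized enveloping algebras}, J. Algebra \textbf{320} (2008).

\bibitem[NP]{NP} C. Negron and J. Plavnik, \emph{Cohomology of finite tensor categories: duality and Drinfeld centers}, Trans. Amer. Math. Soc. \textbf{375} (2022), arXiv:1807.08854.

\bibitem[PS]{PS} F. Panaite and M. Staic, \emph{Generalized (anti) Yetter-Drinfeld modules as components of a braided T-category}, Israel J. Math. \textbf{158} (2007).

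\bibitem[Sh]{Sh} K. Shimizu, \emph{On indicators of Hopf algebras}, Israel J. Math. \textbf{207} (2015), arXiv:1106.2936.

\bibitem[SV]{SV} D. \c Stefan and C. Vay, \emph{The cohomology ring of the 12-dimensional Fomin-Kirillov algebra}, Adv. Math. \textbf{291} (2016), arXiv:1404.5101.

\end{thebibliography}

\end{document}
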